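\documentclass[aps,pra,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}{\mathbb E_i}

\begin{document}

\title{Universal Tradeoff Between Quantum Error Correction and Quantum
Darwinism: Exact Threshold and Exponent for Arbitrary Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many records of a logical qubit can an environment hold if the qubit
must remain recoverable with fidelity $F$? Maity, Onggadinata and Koh
answered this for one model with independent environment qubits, and they
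proved a general threshold above which no record exists. We determine how
the largest possible redundancy diverges, optimizing over all codes,
interactions, environments and recovery channels. Let $\delta$ be the
information deficit and define $v$ by $H_2[(1+v)/2]=\delta\ln2$. The
redundancy is unbounded exactly when
$F\le F_\infty=(1+\sqrt{1-v^2})/2$. At fidelity $F_\infty+\varepsilon$
its maximum is
$\kappa^{-1}\ln(1/\varepsilon)+O(\ln\ln(1/\varepsilon))$, where
$\kappa=v^{-1}\ln[(1+v)/(1-v)]$. A solvable model with correlated records
attains this law, so the independent-qubit model is not extremal. The
converse is a dimension-independent bound: the mean Holevo information
that $R$ observers can share about two pure states exceeds the accessible
information by at most $R^{O(1)}e^{-\kappa R}$. This exponent is optimal,
whereas general theorems on emergent classicality give only an inverse
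power of $R$.
\end{abstract}

\maketitle

\textbf{\textit{Introduction}:}~An environment that learns the value of a
logical bit damages the conjugate logical phase. Quantum error correction
(QEC) succeeds when such learning is prevented~\cite{Shor,KL}. Quantum
Darwinism needs it to happen many times over, since a fact is objective
only when many observers can find it in separate fragments of the
environment~\cite{Ollivier,Zurek}. One would therefore like to know the
least fidelity that must be given up for $R$ records to exist.

Maity, Onggadinata and Koh~\cite{MOK} made this question quantitative.
For a Shor-code block dephased by independent qubits they found a
redundancy that diverges logarithmically as the bare fidelity tends to
$1/2$. They also proved that no record exists above a model-independent
fidelity threshold. That theorem does not distinguish one record from
many, and so it leaves open whether any general law limits the redundancy
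below the threshold. Other recent work identifies objectivity with
algebraic local recoverability~\cite{Girard}, and shows in a qubit chain
that interactions within the environment can copy a record without
further disturbing the system~\cite{KannoSoda}.

For arbitrary environments, the strongest tools we know are the theorems
stating that information sent to many recipients becomes approximately
classical~\cite{BaeAcin,BPH,QiRanard}. Combined with the accessible
information of two pure states~\cite{Levitin}, they identify the limit
$R\to\infty$ of our problem. Their errors decay as inverse powers of $R$,
which is too slow to yield a logarithmic law. At the other end, the case
$R=2$ amounts to the squashed entanglement of a dephased Bell pair. There
it was recently shown that quantum records strictly outperform classical
ones~\cite{Qiu} and that no finite-dimensional optimizer
exists~\cite{AhmedSmith}.

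Here we prove that the advantage of quantum records persists for every
$R$ but decays exponentially, and we find the exact exponent. The result
is a logarithmic tradeoff with optimal threshold and optimal coefficient,
valid for every encoding of a qubit, every interaction and every
recovery. We first give a solvable model that attains it, and then prove
that nothing does better.

\textbf{\textit{General Setting and a Solvable Correlated Model.}}---%
Encoding and noise together form an isometry
$V:\mathbb C^2\to B\otimes E$. The decoder holds the block $B$, and $E$
contains everything else, including the purification of an initially
mixed environment. All dimensions are finite but otherwise arbitrary. We
fix any logical basis $\{|0\rangle,|1\rangle\}$ as the pointer basis, and
write $\rho_z^X$ for the state of a subsystem $X$ on input $|z\rangle$.

\textit{Logical fidelity.}---A recovery is any channel from $B$ to the
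logical qubit. We denote by $F$ the entanglement fidelity of the complete
process, that is, the probability that a Bell pair with one half sent
through encoding, noise and recovery is found unchanged.

\textit{Holevo information and redundancy.}---A fragment $E_i$ is a
tensor factor of $E$. Its Holevo information is
\begin{equation}
\chi_i=S\Bigl(\tfrac12\rho_0^{E_i}+\tfrac12\rho_1^{E_i}\Bigr)
-\tfrac12S(\rho_0^{E_i})-\tfrac12S(\rho_1^{E_i}).
\end{equation}
As in Ref.~\cite{MOK}, the fragment holds a record if
$\chi_i\ge(1-\delta)\ln2$, with $0<\delta<1$. The redundancy $R_\delta$
is the largest number of disjoint fragments that hold records. Let $F_R$
be the supremum of $F$ over all isometries and recoveries with
$R_\delta\ge R$.

With $H_2$ the binary entropy in nats, put
\begin{equation}
\cI(v)=\ln2-H_2\Bigl(\frac{1+v}2\Bigr),\quad
\kappa(v)=\frac1v\ln\frac{1+v}{1-v}.
\end{equation}
Define $v_\delta\in(0,1)$ by $\cI(v_\delta)=(1-\delta)\ln2$, and set
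\begin{equation}
\Gamma_\delta=\sqrt{1-v_\delta^2},\quad
F_\infty=\frac{1+\Gamma_\delta}2,\quad
\kappa_\delta=\kappa(v_\delta).
\end{equation}

\textit{The model.}---Consider the dephasing isometry
$V|z\rangle=|z\rangle_B|\psi_z\rangle_E$, with $\langle\psi_0|\psi_1\rangle$
real. Without any recovery it has
$F=(1+\langle\psi_0|\psi_1\rangle)/2$. Choose
\begin{equation}
|\psi_z\rangle=\Bigl[\sum_{y=0,1}\sqrt{P(y|z)}\,
|y\rangle^{\otimes(R+1)}\Bigr]\otimes|\omega_z\rangle^{\otimes R},
\label{eq:model}
\end{equation}
where $P(y|z)=[1+(-1)^{y+z}u]/2$ and the qubit states $|\omega_z\rangle$
have overlap $1-x$. Physically, a mediator qubit makes one imperfect
record $y$, which is then copied $R$ times inside the environment. A
further $R$ qubits couple weakly and directly to the block. Each fragment
consists of one copy of $y$ and one weakly coupled qubit.

Write $G=\sqrt{1-u^2}$. The fidelity is
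\begin{equation}
F=\tfrac12\bigl[1+G(1-x)^R\bigr].
\label{eq:Fmodel}
\end{equation}
Within a fragment $y$ is classical and contributes $\cI(u)$ to $\chi_i$.
Given $y$, the weak qubit is a mixture of the two pure states
$|\omega_z\rangle$ with weights $(1\pm u)/2$, and it contributes the
entropy of this mixture. The mixture has determinant
$d=G^2x(2-x)/4\le x$, so its smaller eigenvalue is at least $d$. Hence
\begin{equation}
\chi_i\ge\cI(u)+\tfrac14G^2x(2-x)\ln(1/x).
\label{eq:chimodel}
\end{equation}

For $x=0$ and $u=v_\delta$, every fragment holds a record and
$F=F_\infty$, however large $R$ is. The logarithm in
Eq.~\eqref{eq:chimodel} allows a slightly higher fidelity. Entropic
singularities of this kind were exploited in
Refs.~\cite{Siddhu,AhmedSmith,Qiu}. Take
\[
x=e^{-\kappa_\delta(R+2)},\qquad G=\Gamma_\delta[1+(R+1)x].
\]
Since $d\cI(u)/dG=-G\kappa(u)/2$, the first term of
Eq.~\eqref{eq:chimodel} drops by
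$\frac12\kappa_\delta\Gamma_\delta^2(R+1)x$, while the second supplies
$\frac12\kappa_\delta\Gamma_\delta^2(R+2)x$. Both statements hold up to
$O(R^2x^2)$, so for large $R$ every fragment still holds a record.
Finally, $(1-x)^R\ge1-Rx$ in Eq.~\eqref{eq:Fmodel} gives
$F\ge F_\infty+\Gamma_\delta x/4$ for large $R$.

\textit{Universal tradeoff theorem.}---This proves the lower bound in our
main result. The upper bound is proved in the next section.

\begin{theorem}[Tradeoff]\label{thm:main}
For every $\delta\in(0,1)$ there are constants $K$ and $R_0$, depending
only on $\delta$, such that for all $R\ge R_0$,
\begin{equation}
\tfrac14\Gamma_\delta\,e^{-\kappa_\delta(R+2)}
\le F_R-F_\infty\le R^K e^{-\kappa_\delta R}.
\label{eq:main}
\end{equation}
\end{theorem}

\textit{Logarithmic divergence at the threshold.}---Let $R_{\max}(F)$ be
the supremum of $R_\delta$ over all processes with fidelity at least $F$.
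By Theorem~\ref{thm:main}, it is infinite if and only if $F\le F_\infty$.
Inverting Eq.~\eqref{eq:main} gives, as $\varepsilon\to0^+$,
\begin{equation}
R_{\max}(F_\infty+\varepsilon)
=\frac1{\kappa_\delta}\ln\frac1\varepsilon
+O\Bigl(\ln\ln\frac1\varepsilon\Bigr).
\label{eq:log}
\end{equation}
A logarithmic divergence, found in Ref.~\cite{MOK} for one Hamiltonian,
thus also governs the optimum over all dynamics. Its location and
coefficient are $F_\infty$ and $1/\kappa_\delta$.

\textbf{\textit{No-go theorem for $R$ records.}}---The first step removes
the code and the decoder from the problem. It is a standard
information--disturbance argument (compare Ref.~\cite{BO}).

\begin{lemma}[Recovery bound]\label{lem:rec}
Let $\Gamma=\bigl\|\sqrt{\rho_0^E}\sqrt{\rho_1^E}\bigr\|_1$. Every
recovery satisfies $F\le(1+\Gamma)/2$.
\end{lemma}

\begin{proof}
Dilate the recovery to an isometry, so that the whole process maps
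$|z\rangle$ to $|\Psi_z\rangle=\sum_y|y\rangle|e_{yz}\rangle$. Then
\[
F=\tfrac14\|e_{00}+e_{11}\|^2
\le\tfrac12\bigl(1+|\langle e_{00}|e_{11}\rangle|\bigr).
\]
The last overlap is the matrix element between $\Psi_0$ and $\Psi_1$ of
$|0\rangle\langle1|=(\sigma_x+i\sigma_y)/2$. This is an average of two
unitaries acting outside $E$. By Uhlmann's theorem~\cite{Uhlmann},
$\Gamma$ is the largest overlap between purifications of $\rho_0^E$ and
$\rho_1^E$, so each of the two matrix elements has modulus at most
$\Gamma$.
\end{proof}

The second step is the main technical result.

\begin{theorem}[No-go for sharing Holevo information]\label{thm:share}
Let $\psi_0,\psi_1$ be unit vectors in
$E_1\otimes\dots\otimes E_R\otimes J$ with
$|\langle\psi_0|\psi_1\rangle|=\sqrt{1-v^2}$ and $0<v<1$. For $R\ge R_0$,
\begin{equation}
\frac1R\sum_{i=1}^R\chi_i\le\cI(v)+R^Ke^{-\kappa(v)R}.
\label{eq:share}
\end{equation}
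The constants $K,R_0$ depend only on $v$, and can be chosen uniformly for
$v$ in a compact subinterval of $(0,1)$.
\end{theorem}

The full proof is in the Appendices. We write $\cI(v)-\chi_i$ as an
integral of quadratic expressions in operators on $E_i$, over parameters
that include a scale $\tau\in(0,1)$. Because operators on different
fragments commute, the scales $\tau\ge2/R$ contribute a nonnegative
quadratic form $Q$. Very small scales can contribute negatively. However,
the vectors responsible are nearly orthogonal for different fragments,
which limits their contribution to about $-Q\,d\tau/(\kappa R\tau)$. The
total therefore stays nonnegative down to $\tau\approx e^{-\kappa R}$,
and the remaining scales have exponentially small measure.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $K$ from Theorem~\ref{thm:share} for an interval around $v_\delta$,
and let $\varepsilon=R^{K+1}e^{-\kappa_\delta R}$. Suppose that $R$
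records coexist with $F>F_\infty+\varepsilon$. By Lemma~\ref{lem:rec},
the states $\rho_z^E$ have purifications with overlap above
$\Gamma_\delta+2\varepsilon$. Attaching a qubit in two suitable pure
states lowers the overlap to exactly this value and changes no fragment.

For large $R$, the corresponding $v$ obeys
$v_\delta-v=\Theta(\varepsilon)$, and so
$e^{-\kappa(v)R}\le2e^{-\kappa_\delta R}$. Theorem~\ref{thm:share} then
gives $\cI(v_\delta)-\cI(v)\le2\varepsilon/R$. The left side is
$\Theta(\varepsilon)$, a contradiction for large $R$. Renaming $K+1$ as
$K$ completes the proof.
\end{proof}

\textbf{\textit{Corollary.}}---The same bound holds in the setting of the
no-go theorem of Ref.~\cite{MOK}. Let
$\sum_z\sqrt{q_z}|z\rangle|\psi_z\rangle$ be any pure state of a qubit
block and its environment, and let $F_{\rm bare}$ be the fidelity of the
block with $(|0\rangle+|1\rangle)/\sqrt2$. Suppose $R$ fragments hold
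records of $z$, with Holevo information computed for the priors $q_z$.
Then $F_{\rm bare}\le F_R$.

To see this, form
$|\psi_z'\rangle=\sum_y\sqrt{q_{z\oplus y}}\,
|\psi_{z\oplus y}\rangle|y\rangle^{\otimes(R+1)}$ and give each fragment
one copy of $y$. These unit vectors have overlap $2F_{\rm bare}-1$. With
equal priors they give $\chi_i'=\chi_i+\ln2-H_2(q_0)\ge\chi_i$. The
associated dephasing isometry therefore has $R$ records and
$F=F_{\rm bare}$.

The recovery model of Ref.~\cite{MOK}, with efficiency $\eta<1$, has
$F_L=\eta+(1-\eta)F_{\rm bare}$. For $R\ge R_0$ we obtain
\begin{equation}
F_L>\eta+(1-\eta)\bigl(F_\infty+R^Ke^{-\kappa_\delta R}\bigr)
\ \Longrightarrow\ R_\delta<R.
\end{equation}

\textit{Remark.}---Reference~\cite{MOK} states that its model maximizes
the redundancy at given fidelity. This is true among conditionally
independent fragments, where
$\rho_z^{E_1\cdots E_R}=\bigotimes_i\rho_z^{E_i}$. Define $\gamma^*$ by
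$H_2[(1+\gamma^*)/2]=(1-\delta)\ln2$, and let $\Gamma_i$ be the root
fidelity of the two states of $E_i$. Uhlmann's theorem and data
processing give $\chi_i\le H_2[(1+\Gamma_i)/2]$~\cite{Roga}, so a record
requires $\Gamma_i\le\gamma^*$. Independence gives
$\Gamma\le\prod_i\Gamma_i$, and Lemma~\ref{lem:rec} yields
\begin{equation}
F\le\tfrac12\bigl[1+(\gamma^*)^R\bigr],
\label{eq:indep}
\end{equation}
which is their tradeoff curve. For $R=1$ no assumption is needed, and
$F_1=(1+\gamma^*)/2$ is their threshold. For correlated fragments the
extremality statement fails at every $\delta$, because the right side of
Eq.~\eqref{eq:indep} tends to $1/2<F_\infty$.

\textbf{\textit{Comparison at $\delta=0.1$.}}---For the deficit used in
Ref.~\cite{MOK}, the closed forms give $\gamma^*\approx0.368$,
$v_\delta\approx0.974$ and $\kappa_\delta\approx4.45$. No record exists
above $F_1\approx0.684$, and arbitrarily many can exist at
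$F_\infty\approx0.613$. At the latter fidelity, independent fragments
cannot supply even two records. With $\eta=0.6$, the divergence moves
from $F_L=0.8$ to $F_L\approx0.845$. The coefficient of the logarithm
changes from $1/|\ln\gamma^*|\approx1.00$ to
$1/\kappa_\delta\approx0.22$.

\textbf{\textit{Discussion.}}---Redundancy can grow without limit while a
fixed amount of logical coherence survives, because a single imperfect
record can be copied at no further cost. Theorem~\ref{thm:main} shows
that no code, decoder or entangled environment improves on this strategy
by more than an exponentially small amount. It also shows that weak
independent quantum records, added to the copied one, already achieve the
best exponent. Since Theorem~\ref{thm:share} involves only the mean of
the $\chi_i$, the conclusions are unchanged if the record criterion is
imposed on average over the fragments.

The theorem is asymptotic in $R$. We have not evaluated $K$ or $R_0$, and
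the two sides of Eq.~\eqref{eq:main} differ by a polynomial factor.
Removing that factor would reduce the error in Eq.~\eqref{eq:log} to
$O(1)$. The exact values of $F_R$ for finite $R\ge2$, and the exponent
for logical systems larger than a qubit, remain open.

\appendix
\onecolumngrid

\section{Notation}

The appendices prove Theorem~\ref{thm:share}. Quadratic variational
formulas for entropies are well established~\cite{LR}, and they have been
combined with commutation constraints in numerical
hierarchies~\cite{BFF,FF}. Our use of commutators is also close to that
in the Nagaoka--Hayashi bound of estimation theory~\cite{Conlon}.
Everything needed is derived below.

Fix a compact subinterval of $(0,1)$ containing $v$. The letter $C$ and
the symbol $O(\cdot)$ refer to constants that depend only on this
interval, and $R$ is assumed larger than such a constant. Put
$\Gamma=\sqrt{1-v^2}$, $\kappa=\kappa(v)$ and $a_\pm=\sqrt{(1\pm v)/2}$.
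After a change of phase $\langle\psi_0|\psi_1\rangle=\Gamma$, so there
are orthonormal vectors $\phi_\pm$ with
\[
\psi_1=a_+\phi_++a_-\phi_-,\qquad\psi_0=a_-\phi_++a_+\phi_-.
\]

We use parameters $\theta\in(-1,1)$ and $t\in(0,1)$, and abbreviate
\[
w=\theta v,\qquad\tau=1-t,\qquad s=\frac\tau2,\qquad
m=\frac{1-|\theta|}2,\qquad d\nu=\frac{v^2m\,d\theta}{(1-w^2)^2}.
\]
The measure $\nu$ is even. Taylor's formula reads
\begin{equation}
\int_{-1}^1m\,\Phi''(\theta)\,d\theta
=\tfrac12[\Phi(1)+\Phi(-1)]-\Phi(0).
\label{eq:taylor}
\end{equation}
Applying it to $\cI(w)$, $\frac12w\artanh w$ and $\Gamma^2/[2(1+w)]$
gives
\begin{equation}
\int\frac{v^2m\,d\theta}{1-w^2}=\cI(v),\qquad
\nu_0:=\int d\nu=\frac{\kappa v^2}4,\qquad
\Gamma^2\int\frac{(1-w)^2}{1+w}\,d\nu=\frac{v^2}2.
\label{eq:ints}
\end{equation}

For vectors, write $(a,b)=\mathrm{Re}\langle a|b\rangle$. For a pair of
vectors $f=(f_+,f_-)$, put $f_1=a_+f_++a_-f_-$, $f_0=a_-f_++a_+f_-$ and
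$|f|^2=\|f_+\|^2+\|f_-\|^2$. For two pairs define
\begin{align*}
(f,e)_\theta&=(1+\theta)(f_1,e_1)+(1-\theta)(f_0,e_0)\\
&=(1+w)(f_+,e_+)+(1-w)(f_-,e_-)+\Gamma(f_+,e_-)+\Gamma(f_-,e_+),\\
f\wedge e&=(f_+,e_-)-(f_-,e_+)=v^{-1}[(f_1,e_0)-(f_0,e_1)].
\end{align*}
We have
\begin{equation}
(1-|\theta|)(1-\Gamma)|f|^2\le\|f\|_\theta^2\le2|f|^2,\qquad
\Bigl(\int|f(\theta)|\,d\nu\Bigr)^2\le C\int\|f(\theta)\|_\theta^2\,d\nu.
\label{eq:norms}
\end{equation}
The second bound follows from the first by Cauchy--Schwarz, since
$\int d\nu/(1-|\theta|)\le C$.

For an operator $X$, define its residual and its off-diagonal element by
\[
\res X=\bigl((X-1)\phi_+,\,(X+1)\phi_-\bigr),\qquad
\mu(X)=\mathrm{Re}\langle\phi_+|X|\phi_-\rangle.
\]
The residual of a weighted average of operators is the same average of
their residuals.

Finally, $\av$ is the average over $i=1,\dots,R$. For any family $f^i$ we
write
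\[
\bar f=\av f^i,\qquad\hat f^i=f^i-\bar f,\qquad
f^{(i)}=\frac1{R-1}\sum_{j\ne i}f^j=\bar f-\frac{\hat f^i}{R-1}.
\]

\section{Quadratic representation of the Holevo information}

Fix a fragment with conditional states $\rho_0,\rho_1$. Let
$D=(\rho_1-\rho_0)/2$ and $\sigma_\theta=(\rho_0+\rho_1)/2+\theta D$.
Work on the common support of the $\sigma_\theta$, in an eigenbasis of
$\sigma_\theta$ with eigenvalues $\lambda_k$. Then
\[
-\frac{d^2S(\sigma_\theta)}{d\theta^2}
=\sum_{k,l}|D_{kl}|^2\frac{\ln\lambda_k-\ln\lambda_l}{\lambda_k-\lambda_l}
=\int_0^1g(\theta,t)\,dt,\qquad
g=\sum_{k,l}\frac{|D_{kl}|^2}{s\lambda_k+(1-s)\lambda_l},
\]
where we used the symmetry of the last sum under $s\leftrightarrow1-s$.
By Eq.~\eqref{eq:taylor}, $\chi=\iint m\,g\,d\theta\,dt$.

Define $Z_{kl}=D_{kl}/[s\lambda_k+(1-s)\lambda_l]$, extended by zero off
the support. Then
\begin{equation}
g=2\,\mathrm{Re}\Tr DZ-(1-s)\Tr\sigma_\theta Z^\dagger Z
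-s\Tr\sigma_\theta ZZ^\dagger.
\label{eq:g}
\end{equation}
We need two bounds,
\begin{equation}
0\le g\le\frac1{1-\theta^2},\qquad
\|Z\|\le\frac1{2(1-|\theta|)\sqrt{s(1-s)}}.
\label{eq:apriori}
\end{equation}
The first follows from Eq.~\eqref{eq:g}, the operator inequality
$\pm(Z+Z^\dagger)-(1\pm\theta)Z^\dagger Z\le1/(1\pm\theta)$, and its
analogue with $ZZ^\dagger$. For the second,
$\pm(1-|\theta|)D\le\sigma_\theta$ implies
$D=\sigma_\theta^{1/2}D'\sigma_\theta^{1/2}$ with
$\|D'\|\le1/(1-|\theta|)$. Insert this in
$Z=\int_0^\infty e^{-sx\sigma_\theta}De^{-(1-s)x\sigma_\theta}dx$ and
apply Cauchy--Schwarz to a matrix element, using
$\int_0^\infty\sigma_\theta e^{-2sx\sigma_\theta}dx=1/(2s)$ and the same
identity for $1-s$. These bounds make all the integrals below absolutely
convergent.

Define the operator $\zeta$ on the fragment by $Z=v(\zeta-w)/(1-w^2)$,
and set
\[
y=\res\zeta,\qquad\tilde y=\res\zeta^\dagger,\qquad
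\alpha=\mu(\zeta),\qquad\beta=\mu(\zeta^\dagger).
\]
For an operator $X$ on the fragment, with matrix elements taken between
the $\phi_\pm$,
\[
2\Tr DX=v(X_{++}-X_{--}),\qquad
2\Tr\sigma_\theta X=(1+w)X_{++}+(1-w)X_{--}+\Gamma(X_{+-}+X_{-+}).
\]
Substituting $(\zeta-w)\phi_\pm=y_\pm+(\pm1-w)\phi_\pm$ gives
\[
2\,\mathrm{Re}\Tr DZ-\Tr\sigma_\theta Z^\dagger Z
=\frac{v^2}{1-w^2}-\frac{v^2}{2(1-w^2)^2}
\Bigl[\|y\|_\theta^2+2\Gamma(1-w)\alpha-2\Gamma(1+w)\beta\Bigr].
\]
Replacing $Z$ by $Z^\dagger$ replaces $y$ by $\tilde y$ and exchanges
$\alpha$ and $\beta$. Combining the two with weights $1-s$ and $s$, and
restoring the fragment index, we obtain the exact identity
\begin{align}
2[\cI(v)-\chi_i]&=\int_0^1dt\int d\nu\,L_i,\label{eq:identity}\\
L_i&=(1-s)\|y^i\|_\theta^2+s\|\tilde y^i\|_\theta^2
+2\Gamma(t-w)\alpha_i-2\Gamma(t+w)\beta_i.\label{eq:L}
\end{align}
By Eq.~\eqref{eq:apriori}, at every $t$,
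\begin{equation}
\int L_i\,d\nu\ge-2\int\frac{m\,d\theta}{1-\theta^2}=-2\ln2.
\label{eq:trivial}
\end{equation}

\section{Consequences of commutation}

Let $X$ be Hermitian and act trivially on the fragment that carries
$\zeta$, and let $u=\res X$. Commutation gives
$(\zeta-1)(X+1)-(X-1)(\zeta+1)=2(\zeta-X)$, and likewise for
$\zeta^\dagger$. Taking matrix elements of these identities and of
$[\zeta\mp1,X\mp1]=0$ yields
\begin{align}
2[\alpha-\mu(X)]&=(\tilde y_+,u_-)-(y_-,u_+),\nonumber\\
2[\beta-\mu(X)]&=(y_+,u_-)-(\tilde y_-,u_+),\label{eq:comm}\\
(\tilde y_\pm,u_\pm)&=(y_\pm,u_\pm).\nonumber
\end{align}
Put $h=(y+\tilde y)/2$ and $k=(y-\tilde y)/2$, so that $h$ is the
residual of the Hermitian part of $\zeta$. Equation~\eqref{eq:comm}
implies
\begin{equation}
\alpha+\beta-2\mu(X)=h\wedge u,\qquad
\Gamma(\alpha-\beta)=-(k,u)_\theta.
\label{eq:comm2}
\end{equation}

Let $t_1=1-2/R$. On each fragment define
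\[
X^j(\theta)=\frac1{t_1}\int_0^{t_1}
\frac{\zeta_j+\zeta_j^\dagger}2\,dt,\qquad f^j(\theta)=\res X^j(\theta).
\]
We also define three Hermitian \emph{reference operators} on each
fragment,
\[
\xi^j=\frac{12}5\int m(1-\theta^2)X^j\,d\theta,\qquad
P^j=\int\frac{1+w}{\nu_0}X^j\,d\nu,\qquad
M^j=\int\frac{1-w}{\nu_0}X^j\,d\nu,
\]
with residuals $r^j$, $p^j$ and $q^j$, respectively. Each of the three
weights integrates to one and is at most $C\,d\nu$. Set
\[
\cN=\int\|\bar f\|_\theta^2\,d\nu,\qquad
\cV=\av\int\|\hat f^i\|_\theta^2\,d\nu,\qquad\cE=\cN+\cV/R.
\]
By Eq.~\eqref{eq:norms},
\begin{equation}
|\bar r|^2\le C\cN,\qquad\av|\hat r^i|^2\le C\cV,\qquad
|r^{(i)}|^2\le C\cE,\qquad|r^j|^2\le CR^2\cE,
\label{eq:refs}
\end{equation}
and the same bounds hold for $p$ and $q$.

Define $L_i'=L_i+4\Gamma w\,\mu(\xi^{(i)})$. The added term is odd in
$\theta$, so Eqs.~\eqref{eq:identity} and~\eqref{eq:trivial} also hold
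for $L_i'$. Let $u$ be the residual of any Hermitian operator acting
trivially on $E_i$. Using the first identity of Eq.~\eqref{eq:comm2} with
$X=\xi^{(i)}$, and the second with $u$, we find
\begin{align}
L_i'&=\|h^i\|_\theta^2+\|k^i\|_\theta^2+2t(h^i-u,k^i)_\theta
-2\Gamma w\,h^i\wedge r^{(i)}\nonumber\\
&\ge\|h^i\|_\theta^2-t^2\|h^i-u\|_\theta^2-2\Gamma w\,h^i\wedge r^{(i)}.
\label{eq:herm}
\end{align}

\section{A positive quadratic form}

\begin{lemma}\label{lem:Q}
For a pair-valued function $f$ with $\int\|f\|_\theta^2d\nu<\infty$, let
$r[f]=\frac{12}5\int m(1-\theta^2)f\,d\theta$. Then
\[
Q(f):=\int\bigl(\|f\|_\theta^2-2\Gamma w\,f\wedge r[f]\bigr)d\nu
\ \ge\ \frac{1-\Gamma}8\int\|f\|_\theta^2\,d\nu.
\]
\end{lemma}

\begin{proof}
Write $r=r[f]$, $\varrho^2=\|r_0\|^2+\|r_1\|^2$ and
$c(\theta)=(1-\theta^2)(1-w^2)^2$. Then
$\int cf\,d\nu=\frac5{12}v^2r$, so
\[
Q(f)=\frac56v^2\varrho^2+\int\Bigl[\|f\|_\theta^2
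-2(f_1,cr_1+\Gamma\theta r_0)-2(f_0,cr_0-\Gamma\theta r_1)\Bigr]d\nu.
\]
Complete the squares in $f_1$ and $f_0$, then use the evenness of $\nu$
and $2|(r_0,r_1)|\le\varrho^2$:
\begin{align*}
Q(f)&\ge\frac56v^2\varrho^2-\int\Bigl[
\frac{\|cr_1+\Gamma\theta r_0\|^2}{1+\theta}
+\frac{\|cr_0-\Gamma\theta r_1\|^2}{1-\theta}\Bigr]d\nu\\
&\ge\varrho^2\Bigl[\frac56v^2
-\int\frac{c^2+2\Gamma\theta^2c+\Gamma^2\theta^2}{1-\theta^2}\,d\nu\Bigr].
\end{align*}
The first term of the last integral is at most
$v^2\int m(1-\theta^2)d\theta=5v^2/12$. The second equals
$2\Gamma v^2\int m\theta^2d\theta=\Gamma v^2/6$. The third is
\begin{equation}
\Gamma^2v^2\int_0^1\frac{\theta^2\,d\theta}{(1+\theta)(1-v^2\theta^2)^2}
\le\frac{\Gamma^2v^2}2\int_0^1\frac{\theta\,d\theta}{(1-v^2\theta^2)^2}
=\frac{v^2}4.
\label{eq:third}
\end{equation}
Hence $Q(f)\ge(1-\Gamma)v^2\varrho^2/6$.

Now let $n=\int\|f\|_\theta^2d\nu$. Cauchy--Schwarz and
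Eq.~\eqref{eq:third} bound the wedge term of $Q(f)$ by
$v\varrho\sqrt n\le(n+v^2\varrho^2)/2$. Therefore
$n/2\le Q(f)+v^2\varrho^2/2\le4Q(f)/(1-\Gamma)$.
\end{proof}

From now on $Q$ means $Q(\bar f)$. Note that $r[\bar f]=\bar r$, and that
the lemma gives
\begin{equation}
\cE\le CQ+\cV/R.
\label{eq:EQ}
\end{equation}

\section{Regular and intermediate scales}

\subsection{The range $\tau\ge2/R$}

Choose $u=h^{(i)}$ in Eq.~\eqref{eq:herm}, at the same $(\theta,t)$. Then
$h^i-u=R\hat h^i/(R-1)$. Since
$1-t^2R^2/(R-1)^2\ge(R\tau-1)/(R-1)\ge\tau/2$, we get
\[
\av L_i'\ge\|\bar h\|_\theta^2-2\Gamma w\,\bar h\wedge\bar r
+\frac\tau2\,\av\|\hat h^i\|_\theta^2
+\frac{2\Gamma w}{R-1}\,\av\,\hat h^i\wedge\hat r^i.
\]
The average of $h^i$ over $0<t<t_1$ is $f^i$. By convexity, the first two
terms integrate to at least $t_1Q$. For the third, Cauchy--Schwarz gives
$t_1^2\|\hat f^i\|_\theta^2\le\ln R\int_0^{t_1}\tau\|\hat h^i\|_\theta^2dt$.
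The last term integrates to $O(\cV/R)$ by Eqs.~\eqref{eq:norms}
and~\eqref{eq:refs}. For large $R$, therefore,
\begin{equation}
\int_0^{t_1}dt\int d\nu\,\av L_i'\ge t_1Q+\frac{\cV}{4\ln R}.
\label{eq:bulk}
\end{equation}

\subsection{A rough bound for $\tau<2/R$}

Let $\lambda=(R-1)\tau/2\in(0,1)$ and choose
$u=\lambda h^{(i)}+(1-\lambda)r^{(i)}$. Then
\[
h^i-u=(1-\lambda)(\bar h-\bar r)+\Bigl(1+\frac\tau2\Bigr)\hat h^i
+\frac{1-\lambda}{R-1}\hat r^i.
\]
Averaging Eq.~\eqref{eq:herm} over $i$ separates the barred terms from
the hatted ones. Using $(1-\lambda)^2\le1-\lambda$,
$t(1+\tau/2)\le1-\tau/2$ and Eq.~\eqref{eq:norms}, we obtain
\[
\av L_i'\ge\lambda\|\bar h\|_\theta^2
-\frac{C\|\bar h\|_\theta|\bar r|}{\sqrt{1-|\theta|}}-C|\bar r|^2
+\av\Bigl[\frac\tau2\|\hat h^i\|_\theta^2
-\frac{C\|\hat h^i\|_\theta|\hat r^i|}{R\sqrt{1-|\theta|}}
-\frac{C|\hat r^i|^2}{R^2}\Bigr].
\]
Completing both squares and using Eq.~\eqref{eq:refs} gives
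\begin{equation}
\av L_i'\ge-\frac{C\cE}{R\tau(1-|\theta|)}.
\label{eq:rough}
\end{equation}

\section{Small scales and the sharp constant}

\begin{lemma}\label{lem:sharp}
For $\tau\le R^{-14}$ and any $\omega\in(0,1]$,
\[
\int_{|\theta|\le1-1/R}\av L_i'\,d\nu\ge-\frac1{\kappa R\tau}
\Bigl[(1+\omega)Q+\frac{C\cV}{\omega R}+\frac{C\cE}R\Bigr].
\]
\end{lemma}

\begin{proof}
Fix $t$. Throughout the proof $|\theta|\le1-1/R$.

\textit{Step 1: size of the relevant vectors.}
Equations~\eqref{eq:L}, \eqref{eq:comm} with $X=\xi^{(i)}$,
and~\eqref{eq:refs} give
\begin{equation}
sL_i'=s(1-s)\|y^i\|_\theta^2+\|s\tilde y^i\|_\theta^2
+\Gamma(t-w)(s\tilde y^i_+,r^{(i)}_-)
+\Gamma(t+w)(s\tilde y^i_-,r^{(i)}_+)+O\bigl(s|y^i|\sqrt\cE\bigr).
\label{eq:sL}
\end{equation}
Call $\theta$ active if $\sum_iL_i'(\theta,t)<0$. Set
$b^i(\theta)=s\tilde y^i$ for active $\theta$, and $b^i(\theta)=0$
otherwise. Define $A^i_\pm=(b^i_\pm,r^{(i)}_\mp)$.

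For active $\theta$, let $Y^2=\sum_i(s|y^i|^2+|b^i|^2)$. Summing
Eq.~\eqref{eq:sL} and using Eq.~\eqref{eq:norms} gives
$Y^2/R\le CY\sqrt{R\cE}$. Together with Eq.~\eqref{eq:apriori}, this
shows that
\begin{equation}
|b^i|\le CR^2\sqrt\cE,\qquad s|y^i|\le CR^2\sqrt{s\cE},\qquad
s(\|\zeta_i\|+1)\le CR\sqrt s.
\label{eq:sizes}
\end{equation}
We write $\approx$ for equality up to $O(R^4\sqrt s\,\cE)$. Since
$\sqrt s\le R^{-7}$, a sum of $O(R^2)$ such errors is $O(\cE/R)$.

\textit{Step 2: approximate orthogonality.}
We claim that
\begin{align}
(b^i_\pm(\theta),b^j_\pm(\theta))&\approx0
&&\text{for }i\ne j,\label{eq:o1}\\
(b^i_+(\theta),b^j_-(\theta'))&\approx0
&&\text{for all }i,j\text{ and }\theta'=\pm\theta,\label{eq:o2}\\
(b^i_\pm,u_\pm)\approx0,\quad(b^i_\pm,u_\mp)&\approx A^i_\pm
&&\text{for }u\in\{p^j,q^j\},\ j\ne i.\label{eq:o3}
\end{align}
Each claim is trivial unless the parameters involved are active, so we
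may use Eq.~\eqref{eq:sizes}.

For Eq.~\eqref{eq:o1}, commutation gives
$(\tilde y^i_\pm,\tilde y^j_\pm)=(y^i_\pm,y^j_\pm)$, and
$s^2|y^i||y^j|\approx0$.

For Eq.~\eqref{eq:o2}, pick $l\notin\{i,j\}$. The operator
$U=(\zeta_i(\theta)-1)(\zeta_j(\theta')^\dagger+1)$ commutes with
$\xi^l$, so $2U=U(\xi^l+1)-(\xi^l-1)U$. Its matrix element between
$\phi_+$ and $\phi_-$ gives
\[
2(b^i_+,b^j_-)=\bigl(b^i_+,\,s(\zeta_j^\dagger+1)r^l_-\bigr)
-\bigl(s(\zeta_i^\dagger-1)r^l_+,\,b^j_-\bigr).
\]
Both terms are $\approx0$ by Eqs.~\eqref{eq:refs} and~\eqref{eq:sizes}.

For Eq.~\eqref{eq:o3}, let $X$ be the reference operator with residual
$u$. Equation~\eqref{eq:comm} gives
\[
(b^i_\pm,u_\pm)\approx0,\qquad
(b^i_+,u_-)\approx2s[\alpha_i-\mu(X)],\qquad
(b^i_-,u_+)\approx-2s[\beta_i-\mu(X)].
\]
The same relations hold with $\xi^{(i)}$ and $r^{(i)}$ in place of $X$
and $u$. It remains to show $s[\mu(X)-\mu(\xi^{(i)})]\approx0$. For
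reference operators $X,X'$ on different fragments, the first line of
Eq.~\eqref{eq:comm}, with $X'$ in place of $\zeta$, gives
$|\mu(X)-\mu(X')|\le CR^2\cE$. If they lie on the same fragment, compare
both with a reference operator on another fragment. Averaging over the
terms of $\xi^{(i)}$ proves the claim.

\textit{Step 3: reduction to two numbers.}
Define
\[
W(\theta)=\sum_i\bigl(\|b^i_+(\theta)\|^2+\|b^i_-(-\theta)\|^2\bigr),
\qquad A(\theta)=\sum_i\bigl(A^i_+(\theta)+A^i_-(-\theta)\bigr).
\]
Drop the first term of Eq.~\eqref{eq:sL}, which is nonnegative, and use
Eq.~\eqref{eq:o2}. For active and inactive $\theta$ alike,
\[
s\sum_iL_i'\ge\sum_i\Bigl[(1+w)\|b^i_+\|^2+(1-w)\|b^i_-\|^2
+\Gamma(t-w)A^i_++\Gamma(t+w)A^i_-\Bigr]-\frac{C\cE}R.
\]
Integrate, and substitute $\theta\to-\theta$ in the terms with subscript
``$-$''. The result is
\begin{equation}
-sR\int\av L_i'\,d\nu\le\int T\,d\nu+\frac{C\cE}R,\qquad
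T=-(1+w)W-\Gamma(t-w)A.
\label{eq:T}
\end{equation}

\textit{Step 4: comparison with $Q$.}
Fix $\theta$, and put
\[
x=\frac{2(1+w)}{(1+\omega)\Gamma(t-w)},\qquad
e_+=-x\sum_ib^i_-(-\theta),\qquad e_-=-x\sum_ib^i_+(\theta).
\]
For large $R$ we have $t-w\ge(1-v)/2$, so $0<x\le C$. Regard
$e=(e_+,e_-)$ as a constant pair-valued function, for which $r[e]=e$.
Lemma~\ref{lem:Q} gives $Q(\bar f-e)\ge0$, that is,
$Q\ge2Q(\bar f,e)-Q(e)$, where $Q(\cdot,\cdot)$ is the associated
symmetric bilinear form. Since $\nu$ is even, the definitions of $p$ and
$q$ give
\begin{align*}
Q(e)/\nu_0&=\|e_+\|^2+\|e_-\|^2+2\Gamma(e_+,e_-),\\
Q(\bar f,e)/\nu_0&=(\bar p_++\Gamma\bar p_-,\,e_+)
+(\bar q_-+\Gamma\bar q_+,\,e_-).
\end{align*}
By Eqs.~\eqref{eq:o1} and~\eqref{eq:o2}, the first line equals
$x^2W+O(\cE/R)$. In the term of the second line that contains $b^i$,
write $\bar p=p^{(i)}+\hat p^i/(R-1)$, and likewise for $\bar q$. By
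Eq.~\eqref{eq:o3}, the parts $p^{(i)},q^{(i)}$ contribute
$-xA+O(\cE/R)$ in total. By Cauchy--Schwarz and Eq.~\eqref{eq:refs}, the
hatted parts contribute $O(x\sqrt{W\cV/R})$. Since
$Cx\sqrt{W\cV/R}\le\omega x^2W+C^2\cV/(\omega R)$, we conclude that
\[
\frac Q{\nu_0}+\frac{C\cV}{\omega R}+\frac{C\cE}R
\ \ge\ -2xA-(1+\omega)x^2W
=\frac{4(1+w)}{(1+\omega)\Gamma^2(t-w)^2}\,T.
\]
Now use $(t-w)^2\le(1-w)^2$ and the last integral in Eq.~\eqref{eq:ints}:
\[
\int T\,d\nu\le(1+\omega)\frac{v^2}8
\Bigl[\frac Q{\nu_0}+\frac{C\cV}{\omega R}+\frac{C\cE}R\Bigr].
\]
Insert this in Eq.~\eqref{eq:T}. Since
$v^2/(8\nu_0sR)=1/(\kappa R\tau)$, the lemma follows.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:share}}

Let $\tau_0=R^Ke^{-\kappa R}$ and $\omega=K_1(\ln R)/R$, with positive
constants $K_1$ and $K$ chosen below. For large $R$ we have
$\tau_0<R^{-14}$ and $\omega\le1$. Moreover,
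\[
\frac{\ln(1/\tau_0)}{\kappa R}=1-\frac{K\ln R}{\kappa R}\le1.
\]
Average Eq.~\eqref{eq:identity} over $i$, and split the domain of
integration into five parts.
\begin{enumerate}
\item For $\tau\ge2/R$, use Eq.~\eqref{eq:bulk}.
\item For $R^{-14}<\tau<2/R$, Eq.~\eqref{eq:rough} gives a contribution
of at least $-C\cE(\ln R)/R$.
\item For $\tau_0\le\tau\le R^{-14}$ and $|\theta|>1-1/R$, we have
$\int d\nu/(1-|\theta|)\le C/R$. Equation~\eqref{eq:rough} then gives at
least $-C\cE/R$.
\item For $\tau_0\le\tau\le R^{-14}$ and $|\theta|\le1-1/R$,
Lemma~\ref{lem:sharp} gives at least
\[
-\Bigl(1-\frac{K\ln R}{\kappa R}+\omega\Bigr)Q
-\frac{C\cV}{K_1\ln R}-\frac{C\cE}R.
\]
\item For $\tau<\tau_0$, Eq.~\eqref{eq:trivial} gives at least
$-2\tau_0\ln2$.
\end{enumerate}
Add these contributions and eliminate $\cE$ with Eq.~\eqref{eq:EQ}:
\[
2\bigl[\cI(v)-\av\chi_i\bigr]\ge
\Bigl(\frac K\kappa-K_1-C\Bigr)\frac{\ln R}R\,Q
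+\Bigl(\frac14-\frac C{K_1}-\frac{C\ln^2R}{R^2}\Bigr)\frac{\cV}{\ln R}
-2\tau_0\ln2.
\]
Here $C$ is independent of $K_1$ and $K$. Choose $K_1=8C$, and then $K$
so large that $K/\kappa\ge K_1+C$ throughout the fixed interval of $v$.
For large $R$ both coefficients are nonnegative, as are $Q$ and $\cV$.
Therefore
\[
\av\chi_i\le\cI(v)+\tau_0\ln2\le\cI(v)+R^Ke^{-\kappa R},
\]
which is Eq.~\eqref{eq:share}.\hfill$\square$

\end{document}
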